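# Comment on the key exchange based on multiple chaotic systems: arbitrary linear functions in finite precision

Claude

*Autonomous unpublished manuscript*

Bose's key exchange [Phys. Rev. Lett. 95, 098702 (2005)] applies secret products of commuting linear functions to a public $d$-dimensional vector. It has been broken for one pair of functions by Parseval's theorem, and linear algebra breaks it for all functions if the public keys are exact. Real-valued public keys are rounded, however, and the algebraic attack can then fail completely. In this paper, three polynomial-time attacks are given for arbitrary commuting linear functions in finite precision. The first recovers the shared vector, for all secrets, within the worst-case error of the legitimate users themselves. The second recovers the leading-digit key under any rounding, failing with probability at most $(d+1)\delta+\varepsilon$ when the users disagree with probability $\delta$. The third lowers this to $7\delta+\varepsilon$ for random rounding errors and randomly shifted digits. Some condition on $\delta$ is necessary: if learning parity with noise is subexponentially hard, there are instances with ordinary rounding and $\delta\le\exp[-(\ln d)^{1-\nu}]$ that resist every polynomial-time eavesdropper.

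PACS numbers: 05.45.Vx, 89.70.+c

Chaotic orbits are cheap to generate and hard to predict, and for this reason they have long been used in the design of ciphers [3]. Most of these designs are formulated over the real numbers but run with finitely many digits. A security analysis has to apply to the digits that are actually transmitted.

Several public-key schemes have also been built from dynamical systems. The scheme of Ref. [4] uses the semigroup property of Chebyshev maps, and its real-valued form was broken in Ref. [5]. Key exchange by mutual learning of neural networks [6] was attacked in Ref. [7]. Bose [1] proposed a protocol of Diffie-Hellman type in which chaotic generators select secret sequences of commuting linear functions. Wang, Pei, Zou and He [2] broke the example $f_1=\mathrm{FFT}$, $f_2(x)=1.5x$. Both functions multiply the energy of a vector by a fixed factor, so the public key reveals how often each was used. Zhang [8] gave an example that avoids this attack, and argued that the claimed security is nevertheless overestimated.

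In exact arithmetic the general case is settled. Protocols based on commuting linear actions fall to linear algebra [9, 10], in particular to the linear decomposition and algebraic span methods [11, 12]. Most recently, Chen, Jong and Zhou [13] showed that it suffices to sample from the sender's distribution, whatever that distribution is. All these attacks rely on exact linear relations. Least squares handles noisy linear equations over the integers under assumptions on the distribution of the coefficients [14], but here the coefficients come from arbitrary matrix products. To our knowledge, no attack on the general protocol has been proved to work for rounded public keys. Even the example of Ref. [1], as reproduced in Ref. [2], publishes only one or two decimals.

In this paper, we give attacks that work for any number of functions, in any dimension and at any precision, with no dependence on condition numbers (Theorems 1–3). We then show that rounding is a real obstacle: under a standard type of hardness assumption, it can turn a broken instance into a secure one (Theorem 4).

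The protocol is as follows. A complex vector is counted as a real vector of twice the length.

Step 1: Alice and Bob agree on commuting $d\times d$ matrices $f_1,\dots,f_m$ and a start vector $x_0$. They also fix a $k\times d$ matrix $Q$, $k\le d$, which selects the coordinates or linear forms that will carry the key.

Step 2: Each party independently generates a secret word of length at most $N$ in the letters $1,\dots,m$. Let $A$ and $B$ be the corresponding products of the $f_l$. The chaotic generators affect only the distribution of these words.

Step 3: They publish
$$y_A=Ax_0+e_A,\qquad y_B=Bx_0+e_B, \tag{1}$$
where $e_A$ and $e_B$ are the errors caused by finite precision.

Step 4: They compute $K_A=QAy_B$ and $K_B=QBy_A$. Since $AB=BA$,
$$K_A-K_B=QAe_B-QBe_A. \tag{2}$$

Step 5: Bob forms the final key and may publish a hint. Alice obtains her key by applying a public rule to $K_A$ and the hint.

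We assume that Bob's data determine a *tolerance set* $C\subset\mathbb R^k$, on which the public rule returns his key. It is given by at most $J$ linear inequalities, strict or not, that he can write down efficiently. Put
$$\delta=\Pr[K_A\notin C].$$
If the key consists of leading digits, then $C$ is a box and $\delta$ is the probability that the two digit strings differ. Hashing the digits afterwards does not affect any of our attacks.

Throughout, $K_A$ means the exactly evaluated product. The error bounds below hold for arbitrary real data. Running times refer to rational data, for which linear programming takes polynomial time [15].

The following example can be checked by hand. Let $f_1(z)=1.5z$, $f_2(z_1,z_2)=(z_1,z_1+z_2)$, $x_0=(0.001,1)$ and $Q=(0,1)$, and let the public keys have two decimals. For $A=f_1^2f_2^3$ and $B=f_1^3f_2$ we find
$$y_A=(0,2.26),\quad y_B=(0,3.38),\quad K_A=7.605,\quad K_B=7.6275,$$
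so the users share the digits 7.6. The energy argument of Ref. [2] does not apply to $f_2$. The algebraic attack [10] finds a matrix $L$ that commutes with the $f_l$ and satisfies $Lx_0=y_A$, and it outputs $QLy_B$. Here the commuting matrices are $L=\begin{pmatrix}p&0\\q&p\end{pmatrix}$. The only solution is $p=0$, $q=2260$, and the output is 0.

This attack fails because its solution amplifies Bob's rounding error far more than Alice's matrix does. The eavesdropper, Eve, should instead fit the public key only to its stated precision, and choose the solution with the least amplification. This is the residual principle of regularization theory [16]. Suppose that public bounds $|e_{A,j}|\le\rho_{A,j}$ and $|e_{B,j}|\le\rho_{B,j}$ are available, as they are for fixed-point and floating-point rounding. For each $i=1,\dots,k$, the first attack proceeds as follows.

Step 1: Solve the linear program
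$$\text{minimize }\sum_j|(QL)_{ij}|\,\rho_{B,j}\quad\text{subject to}\quad Lf_l=f_lL,\quad |(Lx_0-y_A)_j|\le\rho_{A,j}\quad\text{for all }l,j. \tag{3}$$

Step 2: Output $K_{E,i}=(QLy_B)_i$.

**Theorem 1.** *This attack is deterministic and takes time polynomial in the size of the public data. For all secrets and all errors within the stated bounds,*
$$|K_{E,i}-K_{B,i}|\le\Lambda_i:=\sum_j|(QA)_{ij}|\,\rho_{B,j}+\sum_j|(QB)_{ij}|\,\rho_{A,j}. \tag{4}$$

*Proof.* The matrix $A$ is feasible in (3), so the optimal value is at most the first sum in (4). An optimal $L$ commutes with $B$, and therefore
$$Ly_B-By_A=Le_B+B(Lx_0-y_A).$$
Multiply by $Q$ and take coordinate $i$. The first term is bounded in absolute value by the optimal value. The second is bounded by the second sum in (4), by the constraints. ∎

By Eq. (2), $\Lambda_i$ is exactly the largest value of $|K_{A,i}-K_{B,i}|$ that the error bounds allow. Any margin of $\Lambda_i$ that the users leave around $K_{B,i}$ to guarantee agreement thus gives Eve the key as well. In the example, program (3) gives $p=2.255$, $q=0$ and $K_E=7.6219$.

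The users may react by keeping more digits than the worst case permits, and accepting an occasional failure. Eve can then simulate Bob against the true $y_A$ and learn a substitute for $QA$. The use of self-generated ciphertexts as training data goes back to Kearns and Valiant [17], and it is also the basis of Ref. [13].

Fix Alice's data $(A,e_A)$. A *run* is an execution of Bob's program on $y_A$, and it yields a public key $y$ and a tolerance set $C$. Eve's runs and the real run are independent and identically distributed. We allow a fixed rule to reject some runs. A $k\times d$ matrix $W$ *misses* a run if the run is not rejected and $Wy\notin C$. Let $R(W)$ be the probability of a miss, and let $R_T(W)$ be the fraction of misses among $T$ simulated runs.

**Lemma.** *For any distribution of runs,*
$$\mathbb E\sup_W\,[R(W)-R_T(W)]\le2\sqrt{2kd\ln(2JT+1)/T}. \tag{5}$$

*Proof.* Let $F(p,D)$ be the largest number of sign vectors in $\{-,0,+\}^p$ taken by $p$ affine functions on $\mathbb R^D$. A further function splits a cell into at most three parts, and only if the cell meets its zero hyperplane. Hence $F(p,D)\le F(p-1,D)+2F(p-1,D-1)$, and induction gives $F(p,D)\le(2p+1)^D$.

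The misses on $T$ runs are determined by the signs of at most $JT$ affine functions of $W$. So there are at most $\Pi=(2JT+1)^{kd}$ patterns of misses. For a class of events with at most $\Pi$ patterns on any $T$ points, symmetrization and the maximal inequality for finite classes bound the expected supremum by $2\sqrt{2\ln\Pi/T}$ [18, Sec. 3]. ∎

Given $0<\varepsilon<1$, we choose $T$, polynomial in $d$, $J$ and $1/\varepsilon$, so that the right side of (5) is at most $\varepsilon$. The second attack is as follows.

Step 1: Simulate $T$ runs $(y_t,C_t)$, rejecting none.

Step 2: While the conditions $Wy_t\in C_t$ of the remaining runs have no common solution, find an inclusion-minimal unsolvable set of runs and discard all its members.

Step 3: Take a solution $W$ of the remaining conditions. Apply the public rule to $Wy_B$ and Bob's real hint.

**Theorem 2.** *For any linear functions, any distribution of secrets and any errors in (1), this attack outputs Bob's final key except with probability at most*
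$$\kappa\delta+\varepsilon.$$
*Here $\kappa=d+1$ if the tolerance sets are boxes, and $\kappa=kd+1$ in general. The time is polynomial in $d$, $J$, $1/\varepsilon$ and the running time of Bob's program.*

*Proof.* Solvability is decided by a linear program that maximizes a common slack in the strict inequalities. A minimal unsolvable set is found by trying to delete the runs one at a time. Thus $O(T^2)$ linear programs suffice.

Each condition defines a convex set of matrices $W$. By Helly's theorem, a finite family of convex sets in $\mathbb R^D$ with empty intersection has a subfamily of at most $D+1$ sets with empty intersection. A minimal unsolvable set therefore has at most $kd+1$ members. For boxes, the rows of $W$ are constrained separately. An unsolvable system is then unsolvable in a single row, which gives the bound $d+1$.

Every discarded set contains a run missed by $QA$, since otherwise $QA$ would solve it. The discarded sets are disjoint, and $W$ misses none of the remaining runs. Hence $R_T(W)\le\kappa R_T(QA)$, and the Lemma gives
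$$\mathbb E\,R(W)\le\kappa R(QA)+\varepsilon.$$
Eve can fail only if $W$ misses the real run. The average of $R(QA)$ over Alice's data is $\delta$. ∎

The removal of small unsolvable subsystems is a known approximation method for linear inequalities [19], and similar dimension factors occur in learning with malicious errors [20]. Theorem 2 shows that *every instance with negligible $\delta$ is broken*. For $\delta=0$ and a one-point tolerance set, it reduces to an exact-arithmetic attack of the kind given in Ref. [13].

The factor $\kappa$ can be replaced by a constant when the errors are random. Suppose that the coordinates of $e_A$ and $e_B$ are independent of each other and of the secrets. Suppose also that they have public distributions with mean zero and $\mathbb Ee^4\le3(\mathbb Ee^2)^2$. This covers Gaussian noise, and also rounding with subtractive dither, whose error is uniform and independent of the signal [21]. Let the key digits be
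$$\lfloor(K_i+\theta_i)/\Delta_i\rfloor,\qquad i=1,\dots,k, \tag{6}$$
where the $\Delta_i$ are public and Bob's hint consists of independent uniform offsets $\theta_i\in[0,\Delta_i)$. Two numbers at distance $z$ then receive different digits with probability $\min(1,z/\Delta_i)$. Writing sd for the standard deviation over the errors, put
$$v_A=\sum_i\frac{\mathrm{sd}\,(QAe_B)_i}{\Delta_i},\qquad v_B=\sum_i\frac{\mathrm{sd}\,(QBe_A)_i}{\Delta_i}.$$
The number $v_A$ depends only on $A$, and $v_B$ only on $B$. The third attack combines a filter with $L_1$ regression, a standard tool of agnostic learning [22].

Step 1: Simulate $T$ runs, with secrets $B_t$ and public keys $y_t$. Evaluate $v_{B_t}$ approximately, by a fixed rule that accepts the run if $v_{B_t}\le0.4$ and rejects it if $v_{B_t}>0.5$.

Step 2: By linear programming, find $W$ minimizing
$$\sum_{t\text{ accepted}}\ \sum_i|(Wy_t-QB_ty_A)_i|/\Delta_i. \tag{7}$$

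Step 3: Output the digits (6) of $Wy_B$, using the real offsets.

**Theorem 3.** *Under these assumptions, the attack takes polynomial time and outputs all of Bob's digits except with probability at most $7\delta+\varepsilon$.*

*Proof.* First fix $A$ and $B$. Let $Z=K_A-K_B$ and $\sigma_i=\mathrm{sd}\,Z_i$, and put
$$S=\sum_i|Z_i|/\Delta_i,\qquad v=\sum_i\sigma_i/\Delta_i.$$
By (2), $\max(v_A,v_B)\le v\le v_A+v_B$. Each $Z_i$ is a linear combination of independent errors, so $\mathbb EZ_i^4\le3\sigma_i^4$. Hölder's inequality $\sigma_i^2\le(\mathbb E|Z_i|)^{2/3}(\mathbb EZ_i^4)^{1/3}$ gives $\mathbb E|Z_i|\ge\sigma_i/\sqrt3$. Together with Minkowski's inequality, this yields
$$v/\sqrt3\le\mathbb ES\le v,\qquad \mathbb ES^2\le v^2.$$

Given $Z$, the users agree with probability at most $e^{-S}$. For $0\le c\le1$ we have $1-e^{-S}\ge cS-c^2S^2/2$. Their failure probability for these secrets therefore satisfies
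$$\delta(A,B)\ge t/\sqrt3-t^2/2\qquad\text{for all }0\le t\le v. \tag{8}$$
Call $(A,B)$ *good* if $v_A\le0.5$ and $B$ is accepted. For a good pair $v\le1$, and $t=v/\sqrt3$ gives $\delta(A,B)\ge v/6$. For any other pair $v>0.4$, and $t=0.4$ gives $\delta(A,B)\ge1/7$.

Now fix Alice's data, with $v_A\le0.5$. The matrix $W$ does not depend on the simulated offsets. Averaging over these offsets bounds $TR_T(W)$ by the minimum of (7), which is at most the value of (7) at $QA$. By the Lemma,
$$\mathbb E\,R(W)\le\mathbb E\,[S\,\mathbf 1_{B\text{ accepted}}\mid A,e_A]+\varepsilon.$$
Count every pair that is not good as a failure, and average over Alice's data. Eve then fails with probability at most
$$\Pr[\text{not good}]+\mathbb E\,[v\,\mathbf 1_{\text{good}}]+\varepsilon\le7\,\mathbb E\,\delta(A,B)+\varepsilon=7\delta+\varepsilon.\qquad∎$$

It is natural to ask whether ordinary rounding also admits a constant factor. We show that it does not, assuming the hardness of learning parity with noise (LPN). Let $\lambda=n^{-2/3}$ and $\tau=(1-e^{-2\lambda})/2\le\lambda$. Let $M$ be a uniform binary $(n+1)\times n$ matrix, and let $s$ and $w$ be binary vectors whose entries are independently 1 with probability $\tau$.

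*LPN assumption.* For every constant $c<1/3$ and all large $n$, no circuit of size $2^{n^c}$ distinguishes $(M,\,Ms+w\bmod2)$ from $M$ together with a uniform vector, with advantage above $2^{-n^c}$.

This is a subexponential form of the low-noise assumption behind Alekhnovich's cryptosystem [23]. Information set decoding, the standard attack, costs $2^{\Theta(n^{1/3})}$ at these parameters [24].

**Theorem 4.** *Assume LPN and fix $0<\nu<1$. There are instances of the protocol with $d\to\infty$ and $m,N\le d$, generated at random in time polynomial in $d$, with the following properties for large $d$.*

*(a) The $f_l$ are rational matrices. Both parties use the same distribution of words, with independent uniform letters. Public keys are rounded to the nearest integer, the key is one bit, and the tolerance set is a half-space.*

*(b) $\delta\le\exp[-(\ln d)^{1-\nu}]$.*

*(c) Any eavesdropper running in time polynomial in $d$ guesses the key with probability at most $1/2+\exp[-(\ln d)^{1-\nu}]$.*

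*The probabilities include the choice of the instance.*

The idea is to make the rounded protocol carry out Alekhnovich's key exchange. Parity is replaced by a real polynomial that interpolates it near the mean, as in Daniely's hardness proof for learning halfspaces [25]. Rounding is a known source of hardness in modular arithmetic [26], but in our instances the parties never reduce modulo anything.

*Proof.* Put $\gamma=\nu/12$, $r=\lceil n^{1/3-\gamma}\rceil$, $c=1/3-\gamma/2$, $N=n^2$ and $\eta=1/(4N)$. All estimates are for large $n$.

*The linear functions.* We first build one block. Choose a uniform public binary $n\times n$ matrix $G$, and let
$$H=\begin{pmatrix}0&G\\G^{T}&0\end{pmatrix}.$$
Then $H$ is symmetric, and $s^THs$ is even for every integer vector $s$. The block has $4n$ letters. Write a vector of letter counts as $a=(s,w)$ with $s,w\in\mathbb N^{2n}$, and define
$$g(a)=Hs+w\bmod2.$$
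For $I\subseteq\{1,\dots,2n\}$ and a binary vector $g$, let $\chi_I(g)=(-1)^{\sum_{j\in I}g_j}$.

The coordinates of the block are the pairs $(\alpha,I)$, where $\alpha\in\mathbb N^{2n}$ is a multi-index, $|\alpha|\le2r$ and $|I|\le2r$. In multi-index notation, define
$$(U(a)z)_{\alpha,I}=\chi_I(g(a))\sum_{\beta\le\alpha}\binom{\alpha}{\beta}(\eta s)^{\alpha-\beta}z_{\beta,I}. \tag{9}$$
The binomial theorem and the additivity of $g$ modulo 2 give $U(a)U(b)=U(a+b)$. Let the $f_l$ be the matrices $U(a)$ for the $4n$ unit vectors $a$. They commute, and a word with counts $a$ has product $U(a)$.

Let $x_0$ be 1 at the coordinates $(0,I)$ and 0 elsewhere. Then
$$(U(a)x_0)_{\alpha,I}=\chi_I(g(a))(\eta s)^\alpha.$$
For $\alpha\ne0$ this is at most $1/4$ in absolute value and is rounded to zero. For $\alpha=0$ it is $\pm1$ and is unchanged. *The rounded public key therefore depends only on $g(a)$.*

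Let Bob's counts be $b=(s',w')$, and put $u=g(a)+g(b)\bmod2$. By (9),
$$(U(a)y_B)_{\alpha,I}=(\eta s)^\alpha\chi_I(u),\qquad(U(b)y_A)_{\alpha,I}=(\eta s')^\alpha\chi_I(u). \tag{10}$$
Let $P$ be the polynomial of degree at most $2r$ that equals $(-1)^t$ on the *window* of integers $t$ with $|t-\lfloor n^{1/3}\rfloor|\le r$. Substitute $u_j=(1-\chi_{\{j\}}(u))/2$ into $P(\sum_js_ju_j)$ and expand. The result is a fixed rational linear combination of the quantities $(\eta s)^\alpha\chi_I(u)$. Take its coefficients as the row of $Q$ for this block. By (10), the parties obtain
$$K_A=P(t),\quad K_B=P(t'),\qquad t=\sum_js_ju_j,\quad t'=\sum_js'_ju_j. \tag{11}$$

The full instance is the direct sum of $n$ independent blocks, and each letter acts as the identity outside its own block. Thus $m=4n^2$, $k=n$ and $4n^3\le d\le n(2n+1)^{4r}$. In particular, $\ln d=O(r\ln n)$. All entries have polynomially many bits in $n$ and can be computed in time polynomial in $d$.

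*The secrets and the key.* Each party chooses a Poisson length of mean $m\lambda$, and then independent uniform letters. The counts are then independent Poisson variables of mean $\lambda$, and each is odd with probability $\tau$. Capping the length at $N$ and sampling with finitely many bits change all probabilities by $O(e^{-n})$, so we analyze the ideal distribution.

Bob chooses a uniform key $\xi=\pm1$ and independent signs $\zeta_i$, each equal to $-1$ with probability $\tau$. He publishes the hint $h_i=\xi\zeta_i\,\mathrm{sgn}\,K_{B,i}$, with $\mathrm{sgn}\,0=1$. Alice outputs the sign of $\sum_ih_iK_{A,i}$. The tolerance set is $\{z:\xi\sum_ih_iz_i>0\}$. This proves (a).

*Agreement.* Consider one block, and split vectors of length $2n$ into halves. Then
$$g(b)=(Gs'_2+w'_1,\;G^Ts'_1+w'_2)\bmod2.$$
The halves use independent secrets. Two applications of the assumption show that, given $G$, the vector $g(b)$ can be replaced by a uniform vector at a cost of $2\cdot2^{-n^c}$ in any efficient test. The same holds for $g(a)$. Whether $t$ lies in the window is such a test, since the tester can sample $a$ itself.

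After this replacement, $u$ is uniform and independent of $s$. By Hoeffding's inequality, its weight $|u|$ is within $n^{3/4}$ of $n$, except with probability $2e^{-\sqrt n}$. Given such a $u$, the integer $t$ is Poisson with mean $\mu=\lambda|u|$, which is within $n^{1/12}$ of $n^{1/3}$. To leave the window, $t$ must deviate from $\mu$ by at least $r/2$. The Poisson tail bound $\Pr[|t-\mu|\ge x]\le2e^{-x^2/(2(\mu+x))}$ bounds this probability by $2\exp(-n^{1/3-2\gamma}/16)$. The same argument applies to $t'$. By a union bound, $t$ and $t'$ lie in the window in all blocks, except with probability at most
$$\omega=\exp(-n^{1/3-2\gamma}/20).$$

When they do, block $i$ contributes $\zeta_i(-1)^{t+t'}$ to $\xi\sum_ih_iK_{A,i}$. Modulo 2,
$$t+t'\equiv(s+s')^T\big[H(s+s')+w+w'\big]\equiv(s+s')^T(w+w').$$
Hence $\zeta_i(-1)^{t+t'}=-1$ with probability at most $2n(2\tau)^2+\tau\le9n^{-1/3}$, independently for different blocks. This happens in at least half of the blocks with probability at most $2^n(9n^{-1/3})^{n/2}\le e^{-n}$. Therefore $\delta\le2\omega$.

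*Secrecy.* Replace $\mathrm{sgn}\,K_{B,i}$ in the hints by $(-1)^{t'}$, at a total cost of at most $\omega$. Write $\zeta_i=(-1)^{z}$. Eve's view of block $i$ is now computed from $G$, $g(a)$, $g(b)$, $\xi$ and the bit $t'+z\bmod2$.

First replace $g(a)$ by a uniform vector. Then $u$ is uniform and independent of $(G,b)$, and $g(a)$ can be recovered from $u$ and $g(b)$. We have
$$t'+z\equiv u_1^Ts'_1+(u_2^Ts'_2+z).$$
The pair $(Gs'_2+w'_1,\;u_2^Ts'_2+z)$ is an LPN sample, whose matrix is $G$ with the extra row $u_2^T$. A distinguisher can generate $u_1$, $s'_1$, $w'_2$, $\xi$ and the other blocks by itself. So this pair may also be replaced by a uniform vector, which makes $h_i$ uniform and independent of everything else.

Doing this in every block uses the assumption $3n$ times and leaves a view independent of $\xi$. Each distinguisher builds the instance and runs Eve. Its size is $d^{O(1)}=\exp[O(n^{1/3-\gamma}\ln n)]<2^{n^c}$, so the assumption applies. Eve therefore succeeds with probability at most
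$$1/2+\omega+3n\,2^{-n^c}+O(e^{-n})\le1/2+2\omega.$$

Finally, $(1/3-\gamma)(1-\nu)<1/3-2\gamma$, so $2\omega\le\exp[-(\ln d)^{1-\nu}]$. This proves (b) and (c). ∎

Under the assumption, the factor $\kappa$ for general tolerance sets in Theorem 2 thus cannot be lowered to $\exp[(\ln d)^{1-\nu'}]$ for any $\nu'>0$: apply Theorem 4 with $\nu<\nu'$. The randomness of the errors in Theorem 3 cannot be dropped either. To see this, take a single block and use the digit (6) with $\Delta_1=2$, which distinguishes $+1$ from $-1$. The proof above gives $\delta=O(n^{-1/3})$. It also shows that Eve predicts $t'+z\bmod2$ with probability at most $1/2+o(1)$, and hence Bob's digit with probability at most $1/2+\tau+o(1)$. These instances are far too large to use, and their security comes from LPN and not from chaos.

In conclusion, no choice of commuting linear functions, chaotic generators or precision protects a reliable implementation of Steps 1–5. Eve matches the users' worst-case accuracy for every pair of secrets, and she recovers the final key with high probability whenever $\kappa\delta$ is small. With random rounding errors and shifted digits, a small constant $\delta$ is already enough. Under LPN, on the other hand, the exact-arithmetic attacks cannot be extended to all rounded instances. It remains open whether a secure instance exists with $\delta=d^{-c}$ for some constant $c>0$.
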